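\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}

\begin{document}
\title[Winding numbers and isoperiodic families]{Winding numbers and
isoperiodic families of billiard orbits on $n$-dimensional ellipsoids
with confocal reflectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which winding numbers occur for periodic billiard orbits on
multidimensional ellipsoids with confocal reflectors, and we classify the
connected components of the manifold of spectral data with given winding
numbers. Both answers are read from an explicit word. There is at most one
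component for a single reflector, but in general there can be arbitrarily
many.
\end{abstract}
\maketitle

\section{Introduction}

Geodesics on an ellipsoid have served as a model of integrable dynamics
since Jacobi. In dimension $n$ they are described by the motion of a
divisor on a hyperelliptic curve of genus $n$ \cite{Moser,Knorr}. The
integrals survive elastic reflections in confocal quadrics, as Chang,
Crespi and Shi showed \cite{CCS}. Each ellipsoidal coordinate then
oscillates in an interval, and a periodic orbit has \emph{winding numbers}
$m=(m_1,\dots,m_n)$, which count these oscillations. The closing conditions
are transcendental equations on the semiaxes, the caustics and the
reflectors \cite{DR1}. Solutions related to elliptic solitons were found by
Abenda and Fedorov \cite{AF}.

Without reflectors these equations are well understood. The spectral curves
are those of periodic Schr\"odinger operators, which Marchenko and
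Ostrovskii \cite{MO} parametrized by conformal maps onto combs. The winding
numbers form an arbitrary strictly monotone sequence, and the curves with
given $m$ form a connected family. Grinevich and Schmidt \cite{GS} studied
this family by means of isoperiodic flows. For the billiard inside an
ellipsoid, Dragovi\'c and Radnovi\'c \cite{DR2} proved the monotonicity of
the winding numbers. Dragovi\'c and Shramchenko \cite{DS1,DS2} derived
deformation equations in both settings.

Abenda and Grinevich \cite{AG} brought the isoperiodic method to the
billiard with $r$ reflectors. They introduced a generalized quasimomentum.
Near any periodic data for which its differential has distinct zeroes, they
constructed $n+r$ commuting flows preserving the period and the winding
numbers. Their theorem is local. It does not say for which $m$ there are
data to start from, or whether all data with the same $m$ can be deformed
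into each other.

We answer both questions for every $n$ and every arrangement of reflectors,
with no genericity assumption. To $m$ we attach a word $W(m)$ in letters
$x_c^{\pm1}$. Periodic orbits exist exactly when all negative letters can
be joined to positive ones by disjoint chords. The components of the
isoperiodic manifold correspond to classes of such pairings
(Theorem~\ref{th:main}). In particular, monotonicity can fail even for
coordinates which meet no reflector, and the isoperiodic manifold can have
any finite number of components.

The quasimomentum is no longer univalent, so the comb is replaced by a
branched polygon. The idea of recognizing the boundary of a branched disc
by pairing letters of a word comes from Blank and Marx \cite{Blank,Marx},
who treated generic immersed curves after Titus \cite{Titus}. Our
disconnected examples are modelled on Milnor's curve which bounds two
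different immersed discs. Cutting and pasting of flat surfaces was applied
to isoperiodic families of differentials with two simple poles by Bogatyrev
\cite{Bog} and by Bogatyrev and Gendron \cite{BG}. They also found
disconnected families, for curves whose branch points need not be real.
For differentials without residues, the singular points of the flows were
studied by Hauswirth, Kilian and Schmidt \cite{HKS}.

\section{Billiards on ellipsoids and their spectral data}

We first recall the setting of \cite{AG}. A generic geodesic on the
ellipsoid $\sum_{i=1}^{n+1}X_i^2/a_i=1$ has the spectral curve
$$
\mu^2=-\lambda\prod_{i=1}^{2n}(\lambda-b_i),\qquad 0<b_1<\dots<b_{2n}.
$$
The $b_i$ are the numbers $a_i$ together with the $n-1$ caustic parameters,
and every such curve occurs. We use the variable $z=1/\lambda$ and put
$$
e_0=0,\qquad e_k=1/b_{2n+1-k},\qquad R(z)=\prod_{k=0}^{2n}(z-e_k).
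$$
The \emph{gaps} are $G_0=(-\infty,0]$ and $G_j=[e_{2j-1},e_{2j}]$,
$1\le j\le n$. The $j$-th \emph{band} is the segment between $G_{j-1}$ and
$G_j$, and the last band is $[e_{2n},\infty)$.

The $j$-th ellipsoidal coordinate oscillates in a segment
$I_j=[d_j^-,d_j^+]\subset G_j$. An endpoint of $I_j$ lying inside $G_j$ is
a \emph{reflector}. The arrangement of reflectors is given by the sets
$$
A=\{j:\ d_j^->e_{2j-1}\},\qquad B=\{j:\ d_j^+<e_{2j}\}.
$$
They are fixed from now on, and $r=|A|+|B|$. A gap $G_j$ with $j\ge1$ and
$j\notin A\cup B$ is called \emph{free}. The \emph{spectral data} are the
$2n+r$ positions of the nonzero branch points and the reflectors.

For a positive vector $m$ and a polynomial $q$ set
$$
F(q)=\sum_{j=1}^n(-1)^{n-j}m_j\int_{I_j}\frac{q(x)\,dx}{\sqrt{|R(x)|}}.
$$
In the variable $z$ the periodicity criterion of \cite{DR1},
\cite[Section 3]{AG} reads as follows. The divisor motion closes after
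$m_j$ complete oscillations in each $I_j$ if and only if
\begin{equation}\label{eq:per}
F(q)=0\qquad\text{for all $q$ with }\deg q\le n-2.
\end{equation}
The orbit on the ellipsoid is then periodic as well.

Let $\M(m)$ be the set of spectral data satisfying (\ref{eq:per}). This
definition makes sense for real $m_j>0$. The set is invariant under the
dilations of $z$. The period $T$ of the divisor motion in arc length is a
positive analytic function on it, homogeneous of degree $-1/2$. Hence
$\M(m)\cong\M_T(m)\times\mathbb R_+$, where $\M_T(m)$ consists of the data
with period $T$. The flows of \cite{AG} act locally on $\M_T(m)$.

Let $\Mb(m)$ be the larger set in which a free gap may be \emph{closed},
that is, $e_{2j-1}=e_{2j}$. The substitution
$x=e_{2j-1}\cos^2\phi+e_{2j}\sin^2\phi$ shows that $F(q)$ is analytic in
the data near such points too.

\begin{lemma}\label{l:smooth}
At every point of $\Mb(m)$ the system (\ref{eq:per}) has rank $n-1$ with
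respect to the variations of the data which keep the closed gaps closed.
\end{lemma}

\begin{proof}
Let $q$ be monic of degree $n-1$, with a zero between $G_j$ and $G_{j+1}$
for each $1\le j<n$. All terms of $F(q)$ are positive, so (\ref{eq:per})
gives
\begin{equation}\label{eq:pos}
F(x^{n-1})>0.
\end{equation}
Regard $e_0$ as a variable, and let $y$ run over the branch points and the
reflectors. For arbitrary data,
\begin{gather}
\partial_yF(q)=q(y)\,\partial_yF(1)+
\frac{\kappa_y}2\,F\Big(\frac{q(x)-q(y)}{x-y}\Big),\label{eq:var1}\\
\sum_y y^l\,\partial_yF(1)=
F\Big(lx^{l-1}-\frac12\sum_{k=0}^{2n}\frac{x^l-e_k^l}{x-e_k}\Big),
\label{eq:var2}
\end{gather}
where $\kappa_y=1$ for a branch point and $\kappa_y=0$ for a reflector.
To get (\ref{eq:var1}), subtract the constant $q(y)$ from $q$ and
differentiate under the integral sign. To get (\ref{eq:var2}), substitute
$x\mapsto x+\varepsilon x^l$ in $F(1)$. Both identities extend to closed
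gaps by continuity.

At a point of $\Mb(m)$ consider the signed measure
$\nu=\sum_y\partial_yF(1)\,\delta_y$. By (\ref{eq:var2}) its moments of
orders $0,\dots,n-1$ vanish, and the next one is $-F(x^{n-1})/2\ne0$. So
$\nu$ has at least $n+1$ atoms, and at least $n$ of them differ from $e_0$.
Move one of these, moving both endpoints together if it is a closed gap.
By (\ref{eq:var1}), for $\deg q\le n-2$ the value $F(q)$ changes at the
rate $\nu(\{y\})q(y)$. All these rates vanish only if $q=0$.
\end{proof}

Thus $\M(m)$ is an analytic manifold of dimension $n+r+1$, if it is not
empty. It is the interior of the manifold with corners $\Mb(m)$, so the two
have the same components. Moreover, near each point the family of the sets
$\Mb(m')$, for $m'$ close to $m$, is a product.

\section{The generalized quasimomentum as a branched polygon}

Let $w=\sqrt R$ be the branch in the upper half-plane which is positive on
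the last band. Define
\begin{equation}\label{eq:p}
p(z)=\frac{w(z)}{\pi i}\sum_{j=1}^n m_j\int_{I_j}\frac{dx}{w(x)(x-z)}.
\end{equation}
On $\M(m)$ this is, up to a factor, a branch of the generalized
quasimomentum of \cite{AG}. We call $\Re p$ the \emph{level} and $\Im p$
the \emph{height}. For data in $\M(m)$ the function $p$ has the following
properties.
\begin{enumerate}
\item It is finite and continuous on the real line away from the
reflectors. The height is $0$ on the bands. The level is $m_j$ on $I_j$ and
$0$ on the remaining parts of the gaps.
\item It maps a neighbourhood of a reflector $d_j^\pm$ bijectively onto a
half-strip $0\le\Re p\le m_j$, $\pm\Im p\ge C$.
\item It maps a neighbourhood of $\infty$ bijectively onto the part
$|p|\ge C$ of the first quadrant.
\end{enumerate}
Indeed, $w=i(-1)^{n-j}|w|$ on $G_j$, so the Sokhotski formula gives
property 1. Near $d_j^\pm$ the function
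$p\pm\frac{im_j}\pi\log(z-d_j^\pm)$ is holomorphic, which gives property 2.
Finally
\begin{equation}\label{eq:inf}
p=\frac w\pi\sum_{k\ge0}F(x^k)z^{-k-1}
\end{equation}
near infinity, so property 3 follows from (\ref{eq:per}) and
(\ref{eq:pos}).

By a \emph{polygon} we mean a closed disc $\Sigma$ with boundary
\emph{vertices}, labelled and ordered as the branch points, the reflectors
and $\infty$, together with a holomorphic function $p$ having properties
1--3. Free gaps may be closed. The neighbourhoods of the reflectors and of
$\infty$ are the \emph{ends}. The boundary arcs of constant level are the
\emph{vertical sides}. Critical points are allowed, also on the boundary,
so $p$ need not be monotone along a band or a vertical side. We shall often
give only a branched map of a topological disc, and pull the complex
structure back by this map.

We use level curves repeatedly. Call a level \emph{regular} if it contains
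no critical point and no vertical side. A regular level set is a disjoint
union of arcs, and the height is strictly monotone along each of them. An
arc terminates on bands or in ends, and it cannot have both extremities on
bands. Each end contains at most one arc of a given level. In particular,
$p$ takes almost every value at most $r+1$ times.

Mapping $\Sigma$ onto the half-plane, with $e_0$ and $\infty$ in their
places, we obtain spectral data up to a dilation. We fix it by $e_1=1$.

\begin{lemma}\label{l:cont}
Let $(\Sigma_k,p_k)$ and $(\Sigma,p)$ be polygons, possibly with different
$m$. Suppose that there are homeomorphisms $\varphi_k:\Sigma_k\to\Sigma$
such that the images of the vertices tend to the corresponding vertices,
and the spherical distance between $p\circ\varphi_k$ and $p_k$ tends to $0$
uniformly. Then the data of $\Sigma_k$ tend to the data of $\Sigma$.
\end{lemma}

\begin{proof}
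We use the Courant--Lebesgue argument. Identify all polygons conformally
with the unit disc, placing $e_0,e_1,\infty$ at three fixed points. The
spherical areas of the $p_k$ are bounded. By the length--area inequality,
around each point there is a circle or a circular cross-cut, of radius
between $\delta$ and $\sqrt\delta$, whose $p_k$-image has length
$O(|\log\delta|^{-1/2})$. Since $p$ has finite fibres, a connected set with
small $p$-image is small. So for large $k$ the $\varphi_k$-image of this
curve is small. By the three-point normalization the image of the region it
cuts off is small too. Hence the $\varphi_k$ are equicontinuous.

Any limit $\varphi$ is onto and has connected fibres. The function
$p\circ\varphi=\lim p_k$ is meromorphic and nonconstant in the open disc,
so the fibres of $\varphi$ through interior points are single points. Thus
$\varphi$ is a homeomorphism of the open disc. It is holomorphic off a
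discrete set, hence everywhere, and it fixes three boundary points.
Therefore $\varphi$ is the identity, and the vertices converge.
\end{proof}

\begin{lemma}\label{l:poly}
The data of any polygon belong to $\Mb(m)$.
\end{lemma}

\begin{proof}
Suppose first that all gaps are open. Let $p_0$ be the function
(\ref{eq:p}) for these data. It has property 1 and the expansion
(\ref{eq:inf}) whether or not (\ref{eq:per}) holds. The quotient
$(p-p_0)/w$ is real on the real line, is $O(|z-y|^{-1/2})$ at each finite
vertex $y$, and tends to $0$ at infinity. By reflection it is entire, and
so it vanishes. Thus $p_0=O(|z|^{1/2})$, and (\ref{eq:inf}) gives
(\ref{eq:per}). If some gaps are closed, open them by cutting short
vertical slits and apply Lemma~\ref{l:cont}.
\end{proof}

In the families of polygons used below, nearby members differ by a
uniformly small change of $p$, or coincide outside finitely many discs and
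half-discs with small images. By Lemmas~\ref{l:cont} and \ref{l:poly} such
a family is a path in $\Mb(m)$.

\section{Periodic orbits with prescribed winding numbers}

From now on $m\in\mathbb N^n$. Put $u_0=0$ and define successively, for
$j=1,\dots,n$,
\begin{gather*}
s_j=\begin{cases}+1&\text{if $G_j$ is free and }u_{j-1}<m_j,\\
-1&\text{otherwise,}\end{cases}\qquad t_j=m_j+\frac{s_j}2,\\
v_j=\begin{cases}0,&j\in A,\\t_j,&j\notin A,\end{cases}\qquad
u_j=\begin{cases}0,&j\in B,\\t_j,&j\notin B.\end{cases}
\end{gather*}
If every $m_j$ were replaced by $t_j$, the $j$-th band would lead from the
level $u_{j-1}$ to the level $v_j$. Consider the word
\begin{equation}\label{eq:W}
W(m)=\prod_{j=1}^n\Big(\prod_{u_{j-1}>c>v_j}x_c^{-1}
\prod_{v_j<c<t_j}x_c\Big).
\end{equation}
Here $c$ is an integer, which decreases in the first inner product and
increases in the second. No cancellations are made. The second product is
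$x_1\cdots x_{m_j-1}$ for $j\in A$, and it is empty otherwise.

Write $W(m)$ around a circle. A \emph{pairing} is a system of disjoint
chords which joins every negative letter $x_c^{-1}$ to some letter $x_c$
with the same index. Positive letters may stay unpaired. Two pairings are
\emph{equivalent} if they are connected by a chain of pairings in which
each step changes the chords of only one index.

Let $\alpha$ and $\beta$ be opposite letters. The \emph{exchange} creating
the chord $\alpha\beta$ joins $\alpha$ to $\beta$ and joins their former
partners to each other. If there was only one former partner, it becomes
unpaired. The new chords are disjoint provided that $\alpha\beta$ crosses
no old chord and the former partners lie on the same side of it.

\begin{lemma}\label{l:exch}
Equivalent pairings are connected by exchanges.
\end{lemma}

\begin{proof}
Let two pairings differ only in the index $c$. The other chords cut the
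disc into regions. In a region containing $x_c^{-1}$, choose two opposite
letters which are consecutive among its letters of index $c$. Join them in
both pairings by at most one exchange each. Then disregard these two
letters and repeat.
\end{proof}

\begin{proposition}\label{p:inv}
The level curves of $p$ define a locally constant map $\iota$ from
$\Mb(m)$ to the set of equivalence classes of pairings of $W(m)$.
\end{proposition}

\begin{proof}
First take data in $\M(m+\varepsilon s)$, where $0<\varepsilon<1/2$. For
each index $c$ choose a regular level $c'$ with $|c'-c|<\varepsilon$. If
$u_{j-1}>c>v_j$, the $j$-th band starts above $c'$ and finishes below it.
Place the corresponding letter $x_c^{-1}$ at the first point of the band
where $p=c'$. The end at $d_j^-$, $j\in A$, contains an arc of level $c'$
exactly when $c<m_j$. Place the corresponding letter $x_c$ at the extremity
of this arc. Along the boundary the letters appear in the order
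(\ref{eq:W}).

At a negative letter $p$ decreases along the band. The level arc issuing
from it therefore has negative and decreasing height. It can only run into
an end where the height tends to $-\infty$, that is, to a letter $x_c$.
These arcs are disjoint, so they give a pairing. Another choice of one
level $c'$ affects only the chords of index $c$, so the class of the
pairing is well defined. The arcs avoid the critical points, and so they
persist under small changes of the data and of $\varepsilon$. Hence the
class is locally constant on
$\mathcal U=\bigcup_\varepsilon\M(m+\varepsilon s)\times\{\varepsilon\}$.

Now let $\xi\in\Mb(m)$. By the product structure following from
Lemma~\ref{l:smooth}, the point $(\xi,0)$ has arbitrarily small
neighbourhoods whose intersections with $\mathcal U$ are nonempty and
connected. Let $\iota(\xi)$ be the class on these intersections. It is
locally constant in $\xi$.
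\end{proof}

In particular, a periodic orbit can exist only if $W(m)$ has a pairing. To
prove the converse we glue a polygon from vertical strips.

\medskip\noindent\textbf{The route.}
We prescribe how the level varies along the boundary, all free gaps being
closed. The levels at the endpoints of the bands are given by property 1.
On the $j$-th band, including the last one, choose a \emph{station}: a
level at a distance in $(0,1/2)$ from the initial level of the band. It
lies above that level if the latter is $0$ or if $s_{j-1}=1$, and below it
otherwise. If $j\in A\cup B$, choose a second station, similarly close to
the final level of the band. It lies above that level if the latter is $0$,
and below it otherwise. All stations are taken distinct. Along a band the
level moves monotonically from its initial value to the station or
stations in turn, and then to its final value.

Stop the last band at the level $N=\max m_j+1$ and continue with a vertical
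side going upwards. The quadrant $\Re p\ge N$, $\Im p\ge0$ will be glued to
this side afterwards. Now every end is a half-strip, and we replace it by
its cross-section at infinite height. We get a closed path, the
\emph{route}. It ascends across the ends at height $-\infty$ and descends
across those at height $+\infty$.

By the definition of $s_j$ the route passes monotonically through the
closed gaps. A maximal descent along the bands starts either at a station
just above an integer or at the corner of a side $I_j$,
$j\in A\setminus B$. It finishes either at a station just below an integer
or at a corner of level $0$ preceding $d_j^-$, $j\in A$. The passages of
these descents through integers are exactly the negative letters of $W(m)$.

Fix a finite subdivision of $[0,N]$ which contains the stations and the
multiples of $1/2$. It divides the route into vertical sides, \emph{band
steps} and \emph{end steps}. A \emph{diagram} is a system of disjoint
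chords which pairs all steps, each ascending step with a descending step
over the same interval, so that
\begin{itemize}
\item[(a)] no two band steps are paired;
\item[(b)] the two steps adjoining any vertical side are paired.
\end{itemize}
Exchanges of diagrams are defined as for pairings. A diagram induces a
diagram on every finer subdivision.

A pairing $\pi$ defines a partial diagram $D_0(\pi)$, which consists of
families of parallel chords. For each negative letter $x_c^{-1}$, join the
steps of its descent over $[c-\frac12,c+\frac12]$ to the corresponding
steps of the end containing its partner. The other descending band steps
lie over $[m_j-\frac12,m_j]$ just after $I_j$, or over $[0,\frac12]$ just
before the vertical side leading to $d_j^-$, where $j\in A$. Join them to
the corresponding steps of the end $d_j^-$. Finally add the remaining
chords required by (b). All these chords are disjoint.

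In each region cut out by $D_0(\pi)$ the unpaired steps form a closed walk
on the line of levels. They can be paired by repeatedly cancelling two
consecutive opposite steps. All descending band steps have already been
used, so (a) holds. Thus $D_0(\pi)$ extends to a diagram.

\medskip\noindent\textbf{The gluing.}
Given a diagram, thicken each chord to a ribbon joining its two steps. If
the steps lie over $J$, identify the ribbon with
$$
J+i[0,+\infty],\qquad J+i[-\infty,0]\qquad\text{or}\qquad
J+i[-\infty,+\infty],
$$
according as the ascending step, the descending step or neither is a band
step. This defines $p$ on the ribbons, compatibly with the orientation. By
(b) we may take each vertical side to be an edge of a ribbon.

The rest of the disc consists of \emph{cells}. A cell is bounded by edges
of ribbons, all of the same level. They meet at \emph{junctions}, the
common points of consecutive steps, which have heights $0$ or $\pm\infty$.
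Along the boundary of a cell the height has a local extremum at every
junction, except at a turning point of a band, where it passes
monotonically through $0$. Since the stations are distinct, a cell has at
most one turning point.

A \emph{sewing} of a cell is a folding of its boundary onto a planar tree
which preserves the height and does not identify two junctions. Sew all
cells, collapsing each of them onto its tree. The collapsed sets are
disjoint chords and polygons, and each meets the boundary circle at most
once. So the result is again a disc. Edges traversed in opposite directions
bound strips lying on opposite sides, so $p$ is a branched map. At a
junction of infinite height the two adjacent edges are sewn together, so
the ends are half-strips of the required widths. After adding the quadrant
we obtain a polygon.

Sewings exist. At each junction of extremal height, sew the two adjacent
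edges together until the height first equals $1$ or $-1$. What remains of
the boundary is an even number, possibly zero, of alternating
\emph{passages} between the heights $-1$ and $1$. Sew them in any
non-crossing pairs. At most one junction lies on a passage, so no two
junctions are identified. We call these sewings \emph{normal}.

\begin{proposition}\label{p:exist}
A polygon obtained from a diagram containing $D_0(\pi)$ has the invariant
$\iota=[\pi]$. In particular, $\iota$ is onto.
\end{proposition}

\begin{proof}
Take a small $\varepsilon>0$. For $j\in A\cup B$ remove a strip of width
$\varepsilon$ along the side $I_j$. Slide each closed gap along the route
to the level $m_j+\varepsilon s_j$, and open it by a vertical slit of
length $\varepsilon$. We get points of $\M(m+\varepsilon s)$, which tend to
the given one by Lemma~\ref{l:cont}. Their level arcs issuing from the
negative letters run along the ribbons of $D_0(\pi)$, and so give $\pi$.
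\end{proof}

\section{Isoperiodic deformations in the large}

It remains to connect any two points with the same invariant. Call a sewing
\emph{regular} if its tree does not branch at height $0$. Normal sewings
are regular.

\begin{lemma}\label{l:reduce}
Any two points of $\M(m)$ can be deformed in $\Mb(m)$ into polygons
obtained by regular sewings from two diagrams on the same route.
\end{lemma}

\begin{proof}
We use the following operation. Let $\gamma$ be a compact arc of a band or
of a vertical side, with equal values of $p$ at its endpoints. Then $p$
turns back at some point of $\gamma$. Starting there, gradually glue the
two adjacent monotone arcs to each other, until one of them is exhausted.
This lowers the number of monotone pieces of $\gamma$, so after finitely
many repetitions $\gamma$ becomes a point. If $\gamma$ is a free gap, or a
proper part of a band or of a vertical side, all intermediate surfaces are
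polygons. By applying this to its excursions, we can also make $p$ monotone
on an arc with different values at its endpoints. The reverse operation is
cutting a slit.

Close all free gaps in this way, and make the other vertical sides
monotone. The sides of level $0$ then go down and the sides $I_j$ go up. If
the angle at a corner exceeds $\pi/2$, cut a short slit along the
horizontal ray nearest to the vertical side. Now all corners are right
angles. Near them the bands lie to the right of the level $0$ and to the
left of the level $m_j$, as the route requires. Choose the stations
belonging to the corners on these short arcs.

Next treat the bands in order, supposing that the first station of the
$j$-th band has been chosen. If $j\in A\cup B$, make $p$ monotone between
the two stations. If $G_j$ is free, make $p$ monotone between the station
and the closed gap. It then arrives at $m_j$ in the direction $s_j$. If it
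continues in this direction, take the next station just beyond the gap. If
it turns back, the angle there is at least $2\pi$. In that case cut a short
slit prolonging the incoming band, keep the closed gap on the incoming
side, and take the next station on the slit. On the last band make $p$
monotone after the station. At each stage every station close enough to its
integer is available. So we can treat both polygons simultaneously and
obtain the same route.

At a critical point on the boundary, $p=p_0+a\zeta^k$ in a half-disc
coordinate $\zeta$. Let $\chi$ be a real cut-off function, equal to $1$
near $0$. Replace $\zeta^k$ by $\zeta^k+\varepsilon\chi\zeta$ for odd $k$,
and by $\zeta^k+\varepsilon\chi\zeta^2$ for even $k$. For small
$\varepsilon>0$ this is a branched map with the same route. Its only
boundary critical points are simple turning points of the bands. Similarly,
move the interior critical points off the height $0$ by adding
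$i\varepsilon\chi$ to $p$ near them.

The levels above $N-\frac12$ occur only on the last band and in the end at
$\infty$, so $\{\Re p\ge N\}$ is a quadrant. Include all critical levels in
the subdivision. Over each of its open intervals the level arcs sweep out
strips, which pair the steps. Condition (a) holds because the height is
monotone on these arcs. Condition (b) holds because the vertical sides have
right angles and no critical points. The remaining level sets contain no
cycles, by the maximum principle. Their components, other than the vertical
sides, are the trees of regular sewings of the cells.
\end{proof}

We need one observation on exchanges. Suppose that two systems of disjoint
chords differ by an exchange, and cut the three or four monotone arcs of
the route involved in it at a level $\theta$. In one of the systems each
descending arc is joined to the ascending arc which precedes it in the
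cyclic order of these arcs. Use that system above $\theta$ and the other
one below $\theta$. The resulting chords are disjoint. We call this
\emph{splitting} the exchange at $\theta$.

\begin{lemma}\label{l:sew}
Polygons obtained by regular sewings from one diagram, or from two diagrams
differing by an exchange, lie in the same component of $\Mb(m)$.
\end{lemma}

\begin{proof}
In each tree move all branch vertices of positive height linearly to the
height $1$, and those of negative height to $-1$. The edges stay monotone,
and those joining branch vertices on the same side of $0$ contract at the
last moment. No two junctions meet. The result is a normal sewing.

Normal sewings of a cell differ only in the pairing of the passages. For
$0\le h\le1$, sew consecutive passages from their common upper endpoint
down to the height $h$, and from their common lower endpoint up to $-h$.
Between $-h$ and $h$ keep the given pairing. The passages contain at most
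one junction, so these are sewings for all $h$. For $h=1$ we have the given
sewing, and for $h=0$ one which does not depend on the pairing. This proves
the assertion for one diagram.

Let two diagrams differ by an exchange over $J=[a,b]$. Splitting it at
$\theta\in(a,b)$ gives a diagram, which we sew normally. The critical
points of level $\theta$ have heights $\pm1$, and varying $\theta$ moves
them horizontally. Let $\theta$ tend to $a$ or to $b$. These points stay
away from the bands. They also stay away from the vertical sides, since by
(b) the ribbons along those sides take no part in the exchange. They may
merge with other critical points. The horizontal segments which contract
then form a forest in the interior of the disc, because a level set of the
harmonic function $\Im p$ has no cycles. So both limits are polygons. They
are obtained by regular sewings from the two given diagrams.
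\end{proof}

Let $J_c$ be an interval of the subdivision which lies above the integer
$c\ge1$, but below $c+\frac12$ and below all stations exceeding $c$. The
descending band steps over $J_c$ correspond to the letters $x_c^{-1}$, and
the ascending end steps to the letters $x_c$. By (a), a diagram and a
choice of one $J_c$ for every $c$ determine a pairing of $W(m)$. We say
that the diagram \emph{carries} this pairing.

\begin{lemma}\label{l:diag}
Diagrams on the same route which carry equivalent pairings are connected by
exchanges, after a refinement of the subdivision.
\end{lemma}

\begin{proof}
Let $D$ carry $\pi$. Then $D$ contains a chord from each parallel family of
$D_0(\pi)$, either over some $J_c$ or by (b). If $D$ does not contain all
of $D_0(\pi)$, some missing chord is next to a chord of its family which is
present. Create the missing chord by an exchange. The other new chord
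contains the former partner of a band step, which is an end step, so (a) is
preserved. No chord of $D_0(\pi)$ is destroyed. Repeating this, we may
assume that $D\supset D_0(\pi)$.

Let $D'\ne D$ also contain $D_0(\pi)$. Take a region cut out by the common
chords of $D$ and $D'$ in which some steps remain. An innermost chord of
$D'$ in this region joins two of them which are consecutive. Create it in
$D$ by an exchange. No descending band step is involved, so we again get a
diagram, with more common chords. Thus all diagrams carrying $\pi$ are
connected.

By Lemma~\ref{l:exch} it remains to consider pairings $\pi,\pi'$ which
differ by an exchange of index $c$. Split the corresponding exchange
between $D_0(\pi)$ and $D_0(\pi')$ at a level $\theta$ slightly above $c$,
and extend the result to a diagram as before. The interval $J_c$ can be
chosen on either side of $\theta$. So this diagram carries both $\pi$ and
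$\pi'$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Fix $n\ge1$, an arrangement $(A,B)$ of $r$ confocal reflectors, a vector
$m\in\mathbb N^n$ and a period $T>0$.
\begin{enumerate}
\item A billiard with this arrangement on some $n$-dimensional ellipsoid
has a periodic orbit with nonsingular spectral curve and winding numbers
$m$ if and only if the word (\ref{eq:W}) has a pairing.
\item In that case the isoperiodic set $\M_T(m)$ is a real analytic
manifold of dimension $n+r$ at all its points.
\item The map $\iota$ induces a bijection between the connected components
of $\M_T(m)$ and the equivalence classes of pairings of $W(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{l:smooth} gives the second assertion, and shows that $\M_T(m)$,
$\M(m)$ and $\Mb(m)$ have the same components. By
Propositions~\ref{p:inv} and \ref{p:exist}, $\iota$ maps the set of
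components onto the set of classes. This gives the first assertion.

Take two points with the same invariant, and deform them as in
Lemma~\ref{l:reduce}. Their diagrams carry pairings $\pi_1$ and $\pi_2$. By
Lemmas~\ref{l:diag} and \ref{l:sew}, the $i$-th point is connected to a
polygon whose diagram contains $D_0(\pi_i)$. By Proposition~\ref{p:exist}
its invariant is $[\pi_i]$. So $\pi_1$ and $\pi_2$ are equivalent, and the
same two lemmas connect the points to each other.
\end{proof}

\begin{remark}
As in \cite{AG}, the ellipsoid and the reflectors vary along the
deformations. We make no claim about the orbits on a fixed table, or about
the topology of the individual components.
\end{remark}

\section{Appendix. Some explicit cases}

\begin{corollary}
\begin{enumerate}
\item If $A=\varnothing$, then $m$ occurs if and only if $m_j<m_{j+1}$ for
every free gap $G_j$ with $j<n$.
\item If $A=\{k\}$, read the negative letters of $W(m)$ cyclically,
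starting after the $k$-th factor of (\ref{eq:W}). Then $m$ occurs if and
only if their indices are less than $m_k$ and strictly decrease.
\item If there are no free gaps, then every $m$ occurs.
\end{enumerate}
In all three cases, and in particular for a single reflector, $\M_T(m)$ is
connected when it is not empty.
\end{corollary}

\begin{proof}
In the first case there are no positive letters, so $W(m)$ must be empty.
This amounts to the stated inequalities. In the second case the positive
letters form the single block $x_1\cdots x_{m_k-1}$. The chords are then
forced, and the condition says that they exist and are disjoint. In the
third case each block of negative letters cancels against the end of the
positive block just before it. These nested chords can be created in any
pairing by exchanges, starting from the innermost ones.
\end{proof}

For example, let $n=3$, $A=\{3\}$ and $B=\varnothing$. Then
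$$
W(m)=x_l^{-1}\cdots x_1^{-1}\,x_1\cdots x_{m_3-1},\qquad l=\max(m_1,m_2).
$$
So $m$ occurs exactly when $m_3>\max(m_1,m_2)$. The vector $(2,1,3)$ shows
that a reflector can reverse the order of the frequencies of two
coordinates which never meet it.

\begin{corollary}
For every $k\ge1$ there is an isoperiodic manifold with $n=6k+3$ which has
exactly $k+1$ components.
\end{corollary}

\begin{proof}
Let $P_c$ denote one gap with two reflectors and winding number $c$. Let
$N_c$ denote a free gap followed by a gap with index in $B\setminus A$,
both with winding number $c$. Each of these blocks finishes with $u=0$. In
a sequence of blocks, $P_c$ contributes $x_1\cdots x_{c-1}$ to the word and
$N_c$ contributes $x_c^{-1}$. The sequence
$P_2\,N_2^k\,P_3^k\,N_1^{k+1}\,P_3^k$ has $6k+3$ gaps and gives
$$
W=x_1\;x_2^{-k}\;(x_1x_2)^k\;x_1^{-(k+1)}\;(x_1x_2)^k .
$$
Go round the circle from the block $x_2^{-k}$ towards the block
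$x_1^{-(k+1)}$. In either direction one meets $x_1,x_2,x_1,x_2,\dots$
Suppose that $i$ chords of index $2$ go forwards and $k-i$ go backwards.
They separate at least $k$ of the $2k+1$ letters $x_1$ from the block
$x_1^{-(k+1)}$. Equality holds only if they use the nearest letters $x_2$.
Since $k+1$ letters $x_1$ are needed, equality must hold, and the chords of
index $1$ can then be drawn in exactly one way. So there is one pairing for
each $i=0,\dots,k$. Any two of them differ in both indices, and hence no
two are equivalent.
\end{proof}

For $k=1$ this example has $m=(2,2,2,3,1,1,1,1,3)$, $A=\{1,4,9\}$ and
$B=\{1,3,4,6,8,9\}$. It gives two families of periodic billiards with the
same period, winding numbers and arrangement of reflectors, which no
isoperiodic deformation of real nonsingular data connects.

\end{document}
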